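# Graded-simple algebras as twisted loop algebras: nonabelian grading groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an abelian grading group, graded-simple algebras are twisted loop algebras. This is due to Allison–Berman–Faulkner–Pianzola for split centroid, to Bahturin–Kochetov over the reals, and to Elduque over any field. We extend the correspondence, including its isomorphism theorem, to nonabelian groups over any field. The result covers all finite-dimensional algebras and all commutative or anticommutative algebras for every group, and all algebras for centre-by-finite groups. We also determine the centroid and all ungraded ideals.

## 1. Introduction

Algebras are over an arbitrary field $F$ and need not be associative, unital or finite-dimensional. A $G$-graded algebra $B$ is *graded-simple* if $B^2\ne0$ and its only graded ideals are $0$ and $B$. Then $B^2=B$. It is *graded-central* if the degree-preserving elements of its centroid $C(B)$ are scalars.

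**Known results.** Let $G$ be abelian. A graded-central-simple algebra with split centroid is the loop algebra of a central simple algebra graded by a quotient of $G$ [1]. Bahturin and Kochetov [2] removed the splitting assumption over real closed fields. The strongest result I know is Elduque's [6, Theorem 5.2], valid over every field:

> For abelian $G$, the graded-central-simple algebras are the twists $L^\tau_\pi(A)$ of loop algebras of central simple $G/N$-graded algebras $A$ by symmetric 2-cocycles $\tau$ on $G$. Moreover, $L_\pi^\tau(A)\cong L_{\pi'}^{\tau'}(A')$ if and only if $N=N'$ and there is a symmetric 2-cocycle $\mu$ on $G/N$ with $[\tau]=[\tau']\,\pi^*[\mu]$ and $A^\mu\cong A'$.

For nonabelian $G$ there are structure theorems for finite-dimensional associative algebras [3] and Lie algebras [8]. There is also a simplicity criterion for unital rings graded by hypercentral groups [7]. I know of no correspondence theorem for general algebras. The abelian proofs use the grading of the centroid, which is already unavailable for the group algebra of $S_3$.

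**What is new.** Let $G$ be any group, and fix once and for all a central subgroup $P$. We prove a correspondence theorem (Theorem A) and describe all ideals (Theorem B) under any one of these hypotheses:

- **(H1)** $|G:P|<\infty$, and $B$ is arbitrary.
- **(H2)** $\dim B<\infty$, and $G$ is arbitrary.
- **(H3)** $B$ is commutative or anticommutative (for example, a Jordan algebra), and $G$ and $\dim B$ are arbitrary.

For abelian $G$ and $P=G$, Theorem A specializes to Elduque's theorem (§6), so it also contains the correspondence of [2]. For finite $G$, and under (H2) or (H3), one may take $P=1$.

Three new features appear. The quotient group becomes a groupoid, this groupoid acts on a field of scalars, and the twist is a cochain that cannot always be chosen to be a cocycle. In particular, the abelian statement is false for the quaternion group over $\mathbb R$ (Example 7.2).

**Sources of ideas.** The twisted centroid of §3 is a nonassociative, nonunital version of Davydov's full centre [4]. The coefficient systems of §4 generalize the commutative separable Yetter–Drinfeld algebras classified in [5]. Lemma 3.4 is Clifford's argument. The use of words of minimal rank in Lemma 5.1 comes from automata theory (cf. [9]).

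## 2. The construction and the main theorems

Write $n^x=x^{-1}nx$. Let $Y$ be a transitive right $G$-set on which $P$ acts trivially, and let $\Gamma=Y\times G$ be its action groupoid. The arrow $\alpha=(y,g)$ has source $s\alpha=y$, target $t\alpha=yg$ and degree $|\alpha|=g$. Composition is $(y,g)(yg,h)=(y,gh)$. We identify the loops at $y$ with the stabilizer $G_y$.

Given a base point $o\in Y$, put $H=G_o$ and $\hat x=(o,x)$. All cochains are normalized: they equal $1$ whenever an argument is an identity arrow.

A **loop datum** $\mathfrak d=(Y,N,K,\tau)$ consists of $Y$ and the following.

1. Subgroups $N_y\le G_y$ with $N_{yg}=N_y^g$. They define a quotient groupoid $\bar\Gamma$ with arrows $\bar\alpha=N_{s\alpha}\alpha$.
2. Field extensions $K_y/F$ and $F$-isomorphisms $\alpha:K_{t\alpha}\to K_{s\alpha}$, compatible with composition, such that $N_y$ and $P$ act trivially.
3. A 2-cochain $\tau(\alpha,\beta)\in K_{s\alpha}^\times$ satisfying the following condition. Form the algebra
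$$D=\bigoplus_{\alpha\in\Gamma}K_{s\alpha}u_\alpha,\qquad(\kappa u_\alpha)(\kappa'u_\beta)=\kappa\,\alpha(\kappa')\,\tau(\alpha,\beta)\,u_{\alpha\beta},$$
with product zero for noncomposable arrows. Then each $E_y=\bigoplus_{n\in N_y}K_yu_n$ lies in the nucleus of $D$ and commutes with $u_{(y,p)}$ for $p\in P$.

Thus $E_y$ is an associative twisted group algebra of $N_y$ over $K_y$. The rule $u_\alpha e=\alpha(e)u_\alpha$ defines algebra isomorphisms $\alpha:E_{t\alpha}\to E_{s\alpha}$, compatible with composition.

A **$\mathfrak d$-algebra** is a $\bar\Gamma$-graded algebra $A=\bigoplus A_{\bar\alpha}$ in which each $A_{\bar\alpha}$ is a $K_{s\alpha}$-space and
$$(\kappa a)b=\kappa(ab),\qquad a(\kappa b)=\alpha(\kappa)(ab)\qquad(a\in A_{\bar\alpha}).$$
Products of noncomposable components are zero. Graded ideals of $A$ are required to be $K$-stable. For a 2-cochain $\mu$ on $\bar\Gamma$, let $A^\mu$ be $A$ with the product $\mu(\bar\alpha,\bar\beta)ab$.

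The **twisted loop algebra** of $A$ is the $G$-graded algebra
$$L_{\mathfrak d}(A)=\bigoplus_{\alpha\in\Gamma}A_{\bar\alpha}u_\alpha,\qquad(au_\alpha)(bu_\beta)=\tau(\alpha,\beta)\,ab\,u_{\alpha\beta},\qquad\deg(au_\alpha)=|\alpha|.$$
Equivalently, it is $\bigoplus_{\bar\alpha}A_{\bar\alpha}\otimes_{K_{s\alpha}}E_{s\alpha}u_\alpha$ with componentwise multiplication. We also write $L_\tau(A)$.

The following linear condition replaces centrality. For $n\in H$, consider families $(f_x)_{x\in G/P}$ of $K_{ox}$-linear maps
$$f_x:A_{\bar\alpha}\to A_{\overline{n^x\alpha}}\qquad(s\alpha=ox)$$
such that
$$\tau(\alpha,\beta)\tau(m,\alpha\beta)\,f_x(ab)=\tau(m,\alpha)\tau(m\alpha,\beta)\,f_x(a)b=\alpha(\tau(m',\beta))\tau(\alpha,m'\beta)\,af_{xg}(b).\tag{2.1}$$
Here $\alpha=(ox,g)$, $s\beta=oxg$, $a\in A_{\bar\alpha}$, $b\in A_{\bar\beta}$, $m=n^x$ and $m'=n^{xg}$. Call $A$ **$\tau$-central** if

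- for $n\notin N_o$ the only solution is zero, and
- for $n=1$ the only solutions are the scalars $f_x=\hat x^{-1}(\kappa)$, $\kappa\in K_o$.

For graded-simple $A$ this does not depend on $o$ (Lemma 3.3).

**Theorem A.**

1. *If $A$ is a graded-simple $\mathfrak d$-algebra, then $L_{\mathfrak d}(A)$ is graded-simple. If $A$ is also $\tau$-central, then $L_{\mathfrak d}(A)$ is graded-central if and only if $K_o^H=F$.*
2. *Every graded-simple $G$-graded algebra satisfying (H1), (H2) or (H3) is isomorphic to some $L_{\mathfrak d}(A)$ with $A$ graded-simple and $\tau$-central.*
3. *Let $A$ and $A'$ be graded-simple, and $\tau$-central and $\tau'$-central respectively. Then $L_{\mathfrak d}(A)\cong L_{\mathfrak d'}(A')$ if and only if, after identifying $(Y,N,K)$ with $(Y',N',K')$ by a suitable isomorphism, there are a 1-cochain $\lambda$ on $\Gamma$, a 2-cochain $\mu$ on $\bar\Gamma$, and a graded $K$-linear isomorphism $f$ with*
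$$\tau=\tau'\cdot\partial\lambda\cdot\mu,\qquad f:A^\mu\to A'.$$
*The graded isomorphisms are exactly the resulting maps $au_\alpha\mapsto\lambda(\alpha)f(a)u'_\alpha$.*

Here $\partial\lambda(\alpha,\beta)=\lambda(\alpha)\,\alpha(\lambda(\beta))\,\lambda(\alpha\beta)^{-1}$. An isomorphism of triples is an isomorphism of $G$-sets matching the subgroups $N_y$, together with equivariant $F$-isomorphisms of the fields.

An $H$-invariant ideal $\mathfrak a$ of $E_o$ determines ideals $\mathfrak a_{ox}=\hat x^{-1}(\mathfrak a)$ of $E_{ox}$. It therefore determines an ideal
$$\mathfrak aB=\bigoplus_{\bar\alpha}A_{\bar\alpha}\otimes\mathfrak a_{s\alpha}u_\alpha$$
of $B=L_{\mathfrak d}(A)$.

**Theorem B.** *Let $B=L_{\mathfrak d}(A)$ with $A$ graded-simple and $\tau$-central.*

1. *The centroid $C(B)$ is isomorphic to $E_o^H$.*
2. *Under (H1), (H2) or (H3), the map $\mathfrak a\mapsto\mathfrak aB$ is a lattice isomorphism from the $H$-invariant ideals of $E_o$ onto all ideals of $B$.*

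**Corollary C.** *Let $B$ be a finite-dimensional graded-simple algebra, graded by any group $G$.*

1. *If $\operatorname{char}F$ does not divide $\dim B$, or if $G$ has no element of order $\operatorname{char}F$, then $B$ is a direct sum of simple algebras. In particular, this holds in characteristic $0$.*
2. *If $G$ is torsion-free, then $B$ is simple.*

*Proof.* Write $B=L_{\mathfrak d}(A)$ as in Theorem A. Then $\dim B=|N_o|\dim A$, so $N_o$ is finite.

In case 1, $|N_o|$ is invertible in $F$, so $E_o$ is semisimple by Maschke's theorem. By Theorem B, $B$ is a direct sum of minimal ideals. These annihilate one another and $B^2=B$, so they are simple algebras.

In case 2, $N_o=1$, so $E_o$ is a field. ∎

## 3. The twisted centroid

### Cells and words

Let $B=L_{\mathfrak d}(A)$. We call $B_\alpha=A_{\bar\alpha}u_\alpha$ a *cell*, $\bigoplus_{\beta\in\bar\alpha}B_\beta$ a *block*, and $\bigoplus_{s\alpha=y}B_\alpha$ *row $y$*. The algebra $E=\bigoplus_yE_y$ acts on both sides of $B$ through $D$. We have $be=\alpha(e)b$ for $b\in B_\alpha$ and $e\in E_{t\alpha}$, and
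$$e(ab)=(ea)b,\qquad(ae)b=a(eb),\qquad(ab)e=a(be).\tag{3.1}$$

A *word* is a nonzero product of left and right multiplications $L_a,R_a$ by elements of cells, containing at least one of each kind. Its *type* is $(\xi,\eta)$, where $\xi$ and $\eta$ are the products of the arrows of its left and right multipliers.

A word $w$ of this type maps $B_\alpha$ into $B_{\xi\alpha\eta}$, and kills $B_\alpha$ if that product is undefined. Also $w(eb)=\xi(e)w(b)$ for $e\in E_{t\xi}$. Put
$$\operatorname{dom}w=\{\alpha:wB_\alpha\ne0\},\qquad\operatorname{im}w=\xi(\operatorname{dom}w)\eta.$$

**Lemma 3.1.** *$L_{\mathfrak d}(A)$ is graded-simple if and only if $A$ is.*

*Proof.* The map $J\mapsto L_{\mathfrak d}(J)$ is a bijection from the graded ideals of $A$ onto the $\Gamma$-graded ideals of $B$ that are stable under the left action of $E$. This proves "only if".

Let $A$ be graded-simple. Then $B^2=B$, so words exist. The elements killed by all words form a proper $\Gamma$-graded $E$-stable ideal, which is therefore zero.

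Take $0\ne b\in B_g$. For every word $w$, the element $wb$ lies in a cell. These elements span a nonzero $\Gamma$-graded ideal. It is $E$-stable, since by (3.1) a factor $e$ can be absorbed into the outermost left multiplier. Hence it equals $B$. ∎

### Definition and basic properties

Let $B$ be any graded-simple $G$-graded algebra. For $n\in G$, let $Z_n$ be the space of families $c=(c_x)_{x\in G/P}$ of linear maps $B\to B$ such that
$$c_x(B_g)\subseteq B_{n^xg},\qquad c_x(ab)=c_x(a)b=a\,c_{xg}(b)\qquad(a\in B_g,\ b\in B).$$
The **twisted centroid** $Z=\bigoplus_nZ_n$ is a unital associative $G$-graded algebra under $(cd)_x=c_xd_x$. The group $G$ acts on it by automorphisms via $(k\cdot c)_x=c_{k^{-1}x}$. We have $k\cdot Z_n=Z_{knk^{-1}}$, and $P$ acts trivially.

**Lemma 3.2.** *For $c\in Z_n$ and $d\in Z$ we have $cd=(n\cdot d)c$. Consequently $Z_1$ is central, and $(n\cdot d-d)c=0$ for $d\in Z_1$.*

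*Proof.* For $a\in B_g$, both $c_xd_x(ab)$ and $d_{n^{-1}x}c_x(ab)$ equal $c_x(a)\,d_{xg}(b)$, because $n^{-1}x\cdot n^xg=xg$. Now use $B=B^2$. ∎

Suppose $B=L_{\mathfrak d}(A)$ with $A$ graded-simple. For $e\in E_y$, let $\tilde e_x$ be left multiplication by $(y,x)^{-1}(e)\in E_{yx}$. By (3.1), $e\mapsto\tilde e$ is a graded embedding $E\to Z$. Moreover,
$$g\cdot\tilde e=\widetilde{(y,g)(e)}\qquad(e\in E_{yg}).$$
Let $\varepsilon^y$ be the image of the identity of $E_y$. Thus $\varepsilon^y_x$ is the projection onto row $yx$.

**Lemma 3.3.** *$A$ is $\tau$-central if and only if $\varepsilon^oZ=\tilde E_o$. This condition does not depend on $o$.*

*Proof.* Let $0\ne c\in\varepsilon^oZ_n$. By Lemma 3.2, $(n\cdot\varepsilon^o)\varepsilon^oc=c$, so $n\in H$.

Since $c$ commutes with $\tilde K_o$, the map $c_x$ is supported on row $ox$ and is $K_{ox}$-linear. It also commutes with the right action of $E$, because $c_x((ab)e)=c_x(a)(be)=c_x(ab)e$. Therefore
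$$c_x(a\otimes u_\alpha)=f_x(a)\otimes u_{n^x}u_\alpha\tag{3.2}$$
for unique $K_{ox}$-linear maps $f_x$.

The defining equations of $Z_n$ are exactly (2.1) for these maps. So the solutions of (2.1) correspond bijectively to the elements of $\varepsilon^oZ_n$. For $n\in N_o$ we have $\varepsilon^oZ_n=\tilde u_nZ_1$, and the equivalence follows. Applying the action of $G$ changes the base point. ∎

### Discreteness

Call a graded-simple algebra $B$ **discrete** if $\varepsilon Z$ is a graded-division algebra for some nonzero idempotent $\varepsilon\in Z_1$.

A *system* is a family $J=(J_x)_{x\in G}$ of $G$-graded subspaces of $B$ with
$$J_xB\subseteq J_x,\qquad B_gJ_{xg}\subseteq J_x.$$
Then $\sum_xJ_x$ is a graded ideal. For $C\le G$, call $J$ a *$C$-system* if $J_{kx}=J_x$ for all $k\in C$. The $G$-systems are the graded ideals. If the constant system $B$ is a direct sum of $P$-systems, the associated projections are idempotents of $Z_1$.

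**Lemma 3.4.** *Let $C$ be a normal subgroup of finite index in a subgroup $H\le G$. Every minimal nonzero $H$-system $U$ is a finite direct sum of minimal nonzero $C$-systems.*

*Proof.* Consider the space $\bigoplus_{x\in C\backslash G}B$. The $C$-systems are its submodules for the following operators: the projections onto the homogeneous components of each slot, the maps $R_b$ on each slot, and the maps $L_a$ ($a\in B_g$) from slot $xg$ to slot $x$. The finite group $H/C$ acts on the lattice of submodules by translation.

The module $U$ is the sum of the translates of any of its nonzero cyclic submodules. So it is finitely generated and has a maximal submodule. The translates of that submodule intersect in a proper $H$-subsystem, which is zero. Thus $U$ embeds in a finite direct sum of simple modules. ∎

**Proposition 3.5.** *Under (H1), (H2) or (H3), a graded-simple algebra $B$ is discrete.*

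*Proof.* **(H1).** By Lemma 3.4, $B$ is a direct sum of minimal $P$-systems. Let $\varepsilon$ be the projection onto one of them, $J$. For $0\ne c\in\varepsilon Z_n$, the kernels and the images of the maps $c_x|_{J_x}$ form $P$-subsystems of $J$. Hence all these maps are bijective. Their inverses, composed with $\varepsilon_x$, give an inverse of $c$ in $\varepsilon Z$.

**(H2).** Regard $B$ as a graded $Z$-module via $c\mapsto c_1$. Let $V$ be a minimal nonzero graded submodule, with annihilator $\mathfrak m$. For homogeneous $c$, Lemma 3.2 gives $cZ=Zc$, so $c$ acts on $V$ either as zero or bijectively. The finite-dimensional algebra $Z/\mathfrak m$ is therefore a graded-division algebra. In particular, distinct $G$-conjugates of $\mathfrak m$ are comaximal.

For each conjugate $\mathfrak n$, put $B[\mathfrak n]=\{b:\mathfrak nb=0\}$. The spaces
$$B[x^{-1}\cdot\mathfrak m]=\{b:c_xb=0\text{ for all }c\in\mathfrak m\}$$
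form a nonzero system. Hence $B=\bigoplus_{\mathfrak n}B[\mathfrak n]$, with $B[\mathfrak n]B\subseteq B[\mathfrak n]$ and $B_gB[\mathfrak n]\subseteq B[g\cdot\mathfrak n]$.

The projections $\varepsilon_x$ onto $B[x^{-1}\cdot\mathfrak m]$ thus form an idempotent $\varepsilon\in Z_1$. It satisfies $\mathfrak m\varepsilon=0$ and $1-\varepsilon\in\mathfrak m$. So $\varepsilon Z\cong Z/\mathfrak m$.

**(H3).** Put $\mathcal C_n=\{\varphi\in C(B):\varphi B_g\subseteq B_{ng}\text{ for all }g\}$. A nonzero $\varphi\in\mathcal C_n$ is bijective, since its kernel and image are graded ideals. The annihilator of $B$ is zero, so comparing degrees in $\varphi(ab)=a\varphi(b)$ shows that $n$ centralizes the support of $B$.

Let $c\in Z_n$. Each $c_x$ commutes with all $R_b=\pm L_b$, so $c_x\in\mathcal C_{n^x}$. For $0\ne a\in B_g$ and all $b$,
$$c_x(a)b=a\,c_{xg}(b)=c_{xg}(a)b.$$
Thus $c_x(a)=c_{xg}(a)$. Either both maps vanish, or they have the same degree and a noninjective difference. In both cases $c_x=c_{xg}$.

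Let $H$ be generated by $P$ and the support. Put $\varepsilon_x=\mathrm{id}$ for $x\in H$ and $\varepsilon_x=0$ otherwise. Then $c\mapsto c_1$ is an isomorphism from $\varepsilon Z$ onto the graded-division algebra $\bigoplus_n\mathcal C_n$. Note that $H$ is the stabilizer of $\varepsilon$ and acts trivially on $\varepsilon Z$. ∎

## 4. Proofs of Theorem A and Theorem B(1)

A **coefficient system** on $Y$ is a family of associative $G_y$-graded division algebras $E_y$, together with isomorphisms $\alpha:E_{t\alpha}\to E_{s\alpha}$, such that

- the isomorphisms are compatible with composition and send degree $n$ to degree $\alpha n\alpha^{-1}$;
- $P$ acts trivially;
- $ee'=n(e')e$ whenever $e$ has degree $n$.

Every loop datum gives a coefficient system.

**Lemma 4.1.** *Every coefficient system comes from a loop datum.*

*Proof.* Let $N_y$ be the support of $E_y$ and $K_y$ its identity component. Then $K_y$ is a central subfield on which $N_y$ acts trivially.

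Choose a section $\sigma:\bar\Gamma\to\Gamma$ preserving identities. Choose nonzero elements $z(\bar\alpha,\bar\beta)\in E_{s\alpha}$ of degree $\sigma(\bar\alpha)\sigma(\bar\beta)\sigma(\bar\alpha\bar\beta)^{-1}$, equal to $1$ when an argument is an identity. Define
$$D=\bigoplus_{\bar\alpha}E_{s\alpha}v_{\bar\alpha},\qquad(ev_{\bar\alpha})(e'v_{\bar\beta})=e\cdot\sigma(\bar\alpha)(e')\cdot z(\bar\alpha,\bar\beta)\,v_{\bar\alpha\bar\beta}.$$
Giving $v_{\bar\alpha}$ degree $\sigma(\bar\alpha)$ makes $D$ a $\Gamma$-graded algebra with one-dimensional components over the fields $K_y$.

The subalgebra $E_y=E_yv_{1_y}$ lies in the left and middle nuclei directly from the formula. It lies in the right nucleus because the third axiom gives
$$z\cdot\sigma(\bar\alpha\bar\beta)(e)=(\sigma(\bar\alpha)\sigma(\bar\beta))(e)\cdot z,\qquad z=z(\bar\alpha,\bar\beta).$$

Choose a nonzero $u_\alpha$ in each component, with $u_{1_y}=1$. The third axiom gives $u_\alpha e=\alpha(e)u_\alpha$. The structure constants of these elements form the required $\tau$. ∎

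**Proposition 4.2.** *A graded-simple algebra $B$ is isomorphic to some $L_{\mathfrak d}(A)$ with $A$ graded-simple and $\tau$-central if and only if $B$ is discrete.*

*Proof.* Necessity follows from Lemma 3.3.

Conversely, let $\varepsilon Z$ be a graded-division algebra. Let $H$ be the stabilizer of $\varepsilon$, and put $Y=H\backslash G$ and $\varepsilon^{Hx}=x^{-1}\cdot\varepsilon$. The $\varepsilon^y$ are distinct primitive idempotents of the commutative algebra $Z_1$, so they are orthogonal.

The projections $\pi_y=(\varepsilon^y)_1$ satisfy
$$\pi_y(ab)=\pi_y(a)b=a\,\pi_{yg}(b)\qquad(a\in B_g).$$
Hence $\bigoplus_y\pi_yB$ is a nonzero graded ideal, and $B_{(y,g)}=\pi_yB_g$ defines a $\Gamma$-grading of $B$.

Put $E_y=\varepsilon^yZ$, and let $(y,g)$ act as $g$. By Lemma 3.2, the support of $E_y$ lies in $G_y$ and these algebras form a coefficient system. They act on $B$ by $eb=e_1(b)$, and
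$$e(ab)=(ea)b,\qquad a(e'b)=\alpha(e')(ab)\qquad(a\in B_\alpha,\ e'\in E_{t\alpha}).\tag{4.1}$$

Take $\sigma$, $z$ and $D$ from Lemma 4.1. Define
$$A_{\bar\alpha}=B_{\sigma(\bar\alpha)},\qquad a\circ b=z(\bar\alpha,\bar\beta)^{-1}(ab).$$
This is a $\mathfrak d$-algebra. The map $a\otimes ev_{\bar\alpha}\mapsto ea$ is a graded bijection $L_{\mathfrak d}(A)\to B$, because nonzero homogeneous elements of $E_y$ are invertible. It is multiplicative by (4.1).

Under this identification $\tilde e=e$, since $e_x=(x^{-1}\cdot e)_1$. By Lemmas 3.1 and 3.3, $A$ is graded-simple and $\tau$-central. ∎

Propositions 3.5 and 4.2 prove **Theorem A(2)**.

**Lemma 4.3.** *Let $\theta$ be a graded, $K$-linear, equivariant isomorphism between the coefficient systems of $(Y,N,K,\tau)$ and $(Y,N,K,\tau')$. Then $\tau=\tau'\cdot\partial\lambda\cdot\mu$ for some $\lambda$ on $\Gamma$ and $\mu$ on $\bar\Gamma$ such that*
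$$L_\tau(A)\to L_{\tau'}(A^\mu),\qquad au_\alpha\mapsto\lambda(\alpha)au'_\alpha,$$
*is an isomorphism intertwining the actions of $E$ and $E'$ via $\theta$.*

*Proof.* Choose a section $\sigma$ as above. Define $\Theta:D\to D'$ by $\Theta(eu_{\sigma(\bar\alpha)})=\theta(e)u'_{\sigma(\bar\alpha)}$, and define $\lambda$ by $\Theta(u_\alpha)=\lambda(\alpha)u'_\alpha$.

For $\alpha,\beta$ in the image of $\sigma$, define $\mu$ by $\Theta(u_\alpha u_\beta)=\mu(\bar\alpha,\bar\beta)u'_\alpha u'_\beta$. We have $(eu_\alpha)(e'u_\beta)=e\,\alpha(e')(u_\alpha u_\beta)$, and $\theta$ is equivariant. Hence
$$\Theta(dd')=\mu(\bar\alpha,\bar\beta)\Theta(d)\Theta(d')\qquad(d\in Eu_\alpha,\ d'\in Eu_\beta).$$
This is the identity $\tau=\tau'\cdot\partial\lambda\cdot\mu$. The required isomorphism is $\mathrm{id}\otimes\Theta$. ∎

By Lemma 3.3, this change of cochain carries graded-simple $\tau$-central algebras to $\tau'$-central ones.

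**Proof of Theorem A(3).** Direct substitution shows that the stated maps are graded isomorphisms.

Conversely, a graded isomorphism $\psi$ induces a graded $G$-equivariant isomorphism of twisted centroids, by $c_x\mapsto\psi c_x\psi^{-1}$.

The $\varepsilon^y$ are exactly the primitive idempotents of $Z_1$. Indeed, $\varepsilon^yZ_1$ is a field by Lemma 3.3, and no nonzero element of $Z$ is killed by all the $\varepsilon^y$. So $\psi$ induces an isomorphism of $G$-sets $Y\to Y'$, and after this identification it preserves cells.

By Lemma 3.3, $\psi$ also induces an isomorphism $\theta$ of coefficient systems with $\psi(eb)=\theta(e)\psi(b)$. This gives $N=N'$ and identifies $K$ with $K'$.

Compose $\psi$ with the inverse of the map in Lemma 4.3. The result is a cell-preserving $E'$-linear isomorphism $L_{\tau'}(A^\mu)\to L_{\tau'}(A')$. Such a map has the form $f\otimes\mathrm{id}$ for a graded $K$-linear bijection $f$, and it is multiplicative exactly when $f$ is. ∎

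**Proof of Theorems B(1) and A(1).** Choose $o$ with row $o$ nonzero. For $e\in E_o^H$, acting by $\hat x^{-1}(e)$ on row $ox$ defines an element of $C(B)$, by (3.1). This embeds $E_o^H$ in $C(B)$.

Let $\varphi\in C(B)$, and let $\varphi^{(n)}$ be its component mapping each $B_g$ into $B_{ng}$. Then $c_x=\varphi^{(n^x)}$ defines an element of $Z_n$. Hence $\varepsilon^oc=\tilde e_n$ for some $e_n\in E_o$ of degree $n$.

A nonzero $e_n$ acts injectively on row $o$, so only finitely many are nonzero. Put $e=\sum e_n$. Then $\varphi$ acts on row $ox$ as $\hat x^{-1}(e)$. Taking $x\in H$ shows that $e\in E_o^H$.

This proves B(1). The degree-preserving elements correspond to $K_o^H$, which together with Lemma 3.1 proves A(1). ∎

## 5. Proof of Theorem B(2)

Let $B=L_{\mathfrak d}(A)$ with $A$ graded-simple and $\tau$-central. For every base point $o$, the algebra $\varepsilon^oZ_1$ is a field. Hence
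$$\text{the only nonzero idempotent of }\varepsilon^oZ_1\text{ is }\varepsilon^o.\tag{5.1}$$

Call a nonempty set $\mathcal W$ of words *closed* if it contains every nonzero product, on either side, of one of its elements with an operator $L_a$ or $R_a$, where $a$ lies in a cell. For such a set, graded-simplicity implies that $\mathcal WB$ spans $B$ and that no nonzero element is killed by all of $\mathcal W$.

**Lemma 5.1.** *Assume (H1) or (H2). There are subgroups $Q_y\le G_y$ and a closed set $\mathcal W$ such that*

- *$Q_{yg}=Q_y^g$, and the centralizer of $Q_y$ in $G_y$ has finite index;*
- *for each $w\in\mathcal W$, the set $\operatorname{dom}w$ lies in a single coset $Q_{s\alpha}\alpha$.*

*Proof.* Under (H1), take $Q_y=G_y$ and the set of all words.

Under (H2), let $\mathcal W$ consist of the words for which $|\operatorname{dom}w|$ is minimal. This set is closed. For each set $T$ of the form $\operatorname{im}w$ with $w\in\mathcal W$, and each $\alpha\in T$, put
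$$B_{\alpha,T}=\sum_{w\in\mathcal W,\ \operatorname{im}w=T}(wB\cap B_\alpha).$$
These spaces are nonzero and span $B$.

Suppose that $w\in\mathcal W$, that $w'$ is a product of multiplications by elements of cells, and that $w'w\ne0$. By minimality, $\operatorname{dom}(w'w)=\operatorname{dom}w$. This has two consequences.

First, a word $w'\in\mathcal W$ kills $B_{\alpha,T}$ unless $T=\operatorname{dom}w'$. In a relation $\sum_Tb_T=0$ with $b_T\in B_{\alpha,T}$, each term is therefore killed by all of $\mathcal W$. Thus $B=\bigoplus B_{\alpha,T}$.

Second, whenever the products are nonzero,
$$B_{\alpha,T}B_\beta\subseteq B_{\alpha\beta,T\beta},\qquad B_\beta B_{\alpha,T}\subseteq B_{\beta\alpha,\beta T}.$$

For a finite set $S$ of loops at one object, let $B(S)$ be the sum of the $B_{\alpha,T}$ with $T\alpha^{-1}=S$. Then
$$B=\bigoplus_SB(S),\qquad B(S)B\subseteq B(S),\qquad B_\beta B(S)\subseteq B(\beta S\beta^{-1}),$$
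where the last product is zero unless $S$ is based at $t\beta$.

Choose $o$ and $Q\subseteq G_o$ with $B(Q)\ne0$. Regard $Q^x$ as a set of loops at $ox$. The projections onto the spaces $B(Q^x)$ form a nonzero idempotent of $\varepsilon^oZ_1$. By (5.1), $B(Q^x)$ is all of row $ox$. In particular $Q^h=Q$ for $h\in H$, so $Q_{ox}=Q^x$ is well defined.

It follows that $T=Q_{s\alpha}\alpha$ for every $T$ and every $\alpha\in T$. Applying this to the elements of a set $T=Q\alpha$ gives $Qq=Q$ for all $q\in Q$. So $Q$ is a finite normal subgroup of $H$, and its centralizer has finite index. Finally, $\operatorname{dom}w=\xi^{-1}(\operatorname{im}w)\eta^{-1}$ is also a coset. ∎

**Lemma 5.2.** *Assume (H1), (H2) or (H3). Let $f$ be a $K_{s\alpha}$-linear endomorphism of $A_{\bar\alpha}$. Let $f^\sharp$ act as $f\otimes\mathrm{id}$ on the block $\bar\alpha$ and as zero on the other blocks. Then $f^\sharp$ preserves every ideal of $B$.*

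*Proof.* We may assume $B_\alpha\ne0$. Take $o=s\alpha$. We will construct a sum of cells $V$ containing the block $\bar\alpha$, and an algebra $M$ spanned by products of multiplication operators, with these properties:

- (a) $M$ preserves each cell of $V$ and kills all other cells.
- (b) $Ma=B_\beta$ whenever $0\ne a\in B_\beta\subseteq V$.
- (c) Every $M$-homomorphism between cells of $V$ is left multiplication by an element of $E_o$.

These properties suffice. By (b), $V$ is a semisimple module over $F+M$, and $M$ acts nontrivially on every simple subquotient. Hence $v\in Mv$ for each $v\in V$. By (c), $f^\sharp$ commutes with every $M$-endomorphism of $V$, in particular with a projection onto $Mv$. Thus $f^\sharp v\in Mv$. By (a), $f^\sharp b\in Mb$ for every $b\in B$, which proves the lemma.

**Construction under (H1) or (H2).** Take $\mathcal W$ and $Q=Q_o$ from Lemma 5.1. Let $C$ be the centralizer of $Q$ in $H$. It is normal of finite index in $H$ and contains $P$.

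Domains of words are unions of $N$-cosets, so $N_o\subseteq Q$. Put $V=\bigoplus_{q\in Q}B_{q\alpha}$. Let $M$ be the span of the words $w\in\mathcal W$, of type $(\xi,\eta)$, such that
$$\operatorname{dom}w\subseteq Q\alpha,\qquad|\xi|\in C,\qquad\xi\alpha\eta=\alpha.$$
For a loop $\xi\in C$, the equation $\xi\beta\eta=\beta$ holds for one $\beta\in Q\alpha$ if and only if it holds for all of them. So $M$ is an algebra satisfying (a).

Let $U_x$ be row $ox$. By graded-simplicity, $U$ is a minimal nonzero $H$-system. By Lemma 3.4 and (5.1), it is also minimal as a $C$-system. This gives the following statement.

> $(*)$ If $b\ne0$ lies in a cell of row $ox$, then for each $z\in G$, row $oz$ is spanned by the elements $wb$ with $w\in\mathcal W$ and $|\xi(w)|\in z^{-1}Cx$.

Indeed, as $z$ varies, these spans form a nonzero $C$-subsystem of $U$. Taking $x=z=1$ gives (b).

For (c), let $\varphi:B_\beta\to B_{n\beta}$ be a nonzero $M$-homomorphism, where $\beta\in Q\alpha$ and $n\in Q$. Choose $a\in B_\beta$ with $a'=\varphi(a)\ne0$. Let $M_x$ be the span of the words in $\mathcal W$ with domain in $Q\alpha$ and $|\xi|\in x^{-1}C$. By $(*)$, $M_xa$ is row $ox$. Define
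$$c_x(ma)=ma'\qquad(m\in M_x),$$
and let $c_x$ vanish on the other rows.

We check that $c_x$ is well defined. A word occurring in $M_x$ sends $a$ into $B_\gamma$, where $\gamma=\xi\beta\eta$. It sends $a'$ into $B_{n^x\gamma}$, because $C$ centralizes $n$. Suppose $ma=0$ and $ma'\ne0$. By separating terms, we may assume that all words in $m$ have the same $\gamma$.

By $(*)$ there is $w'\in\mathcal W$ with $|\xi(w')|\in Cx$ and $0\ne w'ma'\in B_{n\beta}$. Every word in $w'm$ has left degree in $C$, and its type fixes $n\beta$. So $w'm\in M$, and
$$w'ma'=\varphi(w'ma)=0,$$
a contradiction.

For $b\in B_g$ we have $R_bM_x\subseteq M_x$ and $L_bM_{xg}\subseteq M_x$. Also $M_{xp}=M_x$ for $p\in P$. Together with the degree calculation above, this shows that $c\in\varepsilon^oZ_n$. On $B_\beta=Ma$ we have $c_1=\varphi$. Lemma 3.3 now gives (c).

**Construction under (H3).** The $\varepsilon^y$ are the primitive idempotents of $Z_1$. So the proof of Proposition 3.5 shows that row $o$ is all of $B$ and that $E_o$ acts as $\bigoplus_n\mathcal C_n$.

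Let $M(g)$ be the span of the nonempty products $L_{a_1}\cdots L_{a_k}$ with $a_i$ homogeneous and $\deg a_1\cdots\deg a_k=g$. Take $V=B$ and $M=M(1)$. Graded-simplicity gives $M(g)a=B_{gh}$ for $0\ne a\in B_h$. This proves (a) and (b).

Let $\varphi:B_h\to B_{hn}$ be an $M$-homomorphism, and suppose $\varphi(a)\ne0$. Define $\psi(ma)=m\varphi(a)$ for $m\in M(g)$, $g\in G$. If $ma=0$ and $m\varphi(a)\ne0$, choose $m'\in M(g^{-1})$ with $m'm\varphi(a)\ne0$. This contradicts $m'm\varphi(a)=\varphi(m'ma)=0$. So $\psi$ is well defined.

The map $\psi$ extends $\varphi$, lies in $C(B)$, and sends each $B_k$ into $B_{kn}$. Its kernel is a proper graded ideal, so it is injective. Comparing degrees in $\psi(bb')=\psi(b)b'$ shows that $n$ centralizes the support. Hence $\psi\in\mathcal C_n$, proving (c). ∎

**End of the proof of Theorem B(2).** The map $\mathfrak a\mapsto\mathfrak aB$ preserves and reflects inclusions. We must show that it is surjective.

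First let $I$ be an ideal that is stable under $E$ on both sides. Lemma 5.2 gives
$$I=\bigoplus_{A_{\bar\alpha}\ne0}A_{\bar\alpha}\otimes\mathfrak a_{\bar\alpha}u_\alpha$$
with ideals $\mathfrak a_{\bar\alpha}$ of $E_{s\alpha}$. Whenever $A_{\bar\alpha}A_{\bar\beta}\ne0$, we have
$$\mathfrak a_{\bar\alpha}\subseteq\mathfrak a_{\bar\alpha\bar\beta},\qquad\alpha(\mathfrak a_{\bar\beta})\subseteq\mathfrak a_{\bar\alpha\bar\beta}.\tag{5.2}$$
For each such pair, draw edges $\bar\alpha\to\bar\alpha\bar\beta$ and $\bar\beta\to\bar\alpha\bar\beta$. The resulting graph on the support of $A$ is strongly connected, because $A$ is graded-simple. So every edge lies on a cycle.

Composing the inclusions (5.2) around a cycle gives $\xi(\mathfrak a_{\bar\alpha})\subseteq\mathfrak a_{\bar\alpha}$ for some loop $\xi$. This inclusion is an equality:

- under (H1), a power of $\xi$ lies in $P$;
- under (H2), $E_{s\alpha}$ is finite-dimensional;
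- under (H3), loops act trivially.

Hence all inclusions in (5.2) are equalities.

Fix $\bar\alpha_0$ in the support, and put $o=s\alpha_0$ and $\mathfrak a=\mathfrak a_{\bar\alpha_0}$. Let $c_x$ be the projection onto the sum of the blocks with $s\alpha=ox$ and $\hat x(\mathfrak a_{\bar\alpha})=\mathfrak a$. By the equalities in (5.2), $c$ is a nonzero idempotent of $\varepsilon^oZ_1$. So $c=\varepsilon^o$ by (5.1). This says that $\mathfrak a$ is $H$-invariant and that $I=\mathfrak aB$.

Now let $I$ be any ideal. By (3.1), $I^+=EIE$ is an ideal containing $I$, and $B(I^+B)\subseteq I$. We have just shown that $I^+=\mathfrak aB$ for some invariant $\mathfrak a$. Since $B^2=B$, it follows that $B(I^+B)=I^+$. Therefore $I=\mathfrak aB$. ∎

## 6. Cocycle twists and the abelian case

The coboundary $\omega=\partial\tau$ is determined by
$$u_\alpha(u_\beta u_\gamma)=\omega(\alpha,\beta,\gamma)(u_\alpha u_\beta)u_\gamma.$$
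It equals $1$ when an argument lies in $N$. By the cocycle identity, it descends to a 3-cocycle on $\bar\Gamma$. It therefore defines a class
$$[\omega]\in H^3(\bar\Gamma,K^\times)\cong H^3(H/N_o,K_o^\times).$$
By Theorem A(3), this class is an invariant of $B$.

For $P=1$, *the cochain in Theorem A can be chosen to be a cocycle if and only if $[\omega]=1$.* Indeed, if $\omega=\partial\mu$, replace $(\tau,A)$ by $(\tau\mu^{-1},A^\mu)$.

For a general cochain we do not assert that $A$ is simple as an ungraded algebra. For a cocycle, simplicity is recovered as follows.

**Proposition 6.1.** *Suppose that $\tau$ is a cocycle and that $\tau(p,\alpha)=\tau(\alpha,p)$ for all $p\in P$ and $\alpha\in\Gamma$. Let $A$ be graded-simple.*

1. *$A$ is $\tau$-central if and only if it is $1$-central. That is, (2.1) may be replaced by*
$$f_x(ab)=f_x(a)b=af_{xg}(b).\tag{6.1}$$
2. *If this holds and $L_1(A)$ satisfies (H1), (H2) or (H3), then $A$ is simple with centroid $K_o^H$.*

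*Proof.* 1. If $n$ acts nontrivially on $K_o$, Lemma 3.2 shows that both systems have only the zero solution.

Otherwise, put $v_x=u_{\hat x}^{-1}u_nu_{\hat x}$ in the associative algebra $D$. It is a nonzero scalar multiple of $u_{n^x}$ and depends only on $xP$. It satisfies $v_xu_\alpha=u_\alpha v_{xg}$ for $\alpha=(ox,g)$. Using $v_x$ in place of $u_{n^x}$ in (3.2) turns (2.1) into (6.1).

2. For $\tau=1$, $E_o$ is the group algebra $K_oN_o$. Its augmentation ideal $\mathfrak a$ is maximal and invariant, and $L_1(A)/\mathfrak aL_1(A)\cong A$. So $A$ is simple by Theorem B.

Since $A=A^2$, every $\varphi\in C(A)$ is $K$-linear and preserves sources and targets. Its components $A_{\bar\alpha}\to A_{\overline{n^x\alpha}}$ solve (6.1). Thus $\varphi$ is given by a scalar in $K_o^H$. Conversely, every such scalar defines an element of $C(A)$. ∎

**Abelian groups.** Let $G$ be abelian and $P=G$. Then $Y$ is a point, all actions are trivial, and $E$ is a commutative twisted group algebra of $N$.

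A symmetric 2-cocycle on a subgroup of an abelian group extends to a symmetric 2-cocycle on the whole group [6, Proposition 2.1]. By Lemma 4.3 we may therefore take $\tau$ to be a symmetric cocycle.

Equations (6.1) are now the ordinary centroid equations. By Proposition 6.1, "graded-simple and $\tau$-central" means "central simple over $K$". In Theorem A(3), $\mu$ is automatically a symmetric cocycle. For $K=F$ this is exactly Elduque's theorem.

**Commutative and anticommutative algebras.** Assume (H3), with $G$ generated by the support. By the proof of Proposition 3.5 and Theorem B, $Y$ is a point, $N$ is central in $G$, and $E=C(B)$.

If $K$ is algebraically closed, then $K^\times$ is divisible, so $E\cong KN$ and we may take $\tau=1$. Thus $B$ is the untwisted loop algebra of a central simple $K$-algebra graded by $G/N$. That algebra is a quotient of $B$, so it is a Jordan algebra if $B$ is.

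## 7. Examples

**Example 7.1 (every loop datum occurs).** Given $\mathfrak d$, put $A_{1_y}=K_y$, and put $A_{\bar\alpha}=K_{s\alpha}^2$ for nonidentity $\bar\alpha$. Let the fields $K_y$ multiply by the prescribed left and right scalar actions. For nonidentity $\bar\alpha$ and $\bar\beta$, put
$$ab=a_1\alpha(b_1)+a_2\alpha(b_2)\quad\text{if }\bar\beta=\bar\alpha^{-1},$$
and $ab=0$ otherwise. The pairings are nondegenerate, so $A$ is graded-simple.

For a solution of (2.1), put $z_x=f_x(1_{ox})$. Then $f_x(b)=z_xb$.

If $n\notin N_o$, choose a nonzero $a$ of degree $\overline{n^x}^{\,-1}$ with $z_xa=0$, and then $b$ with $ab=1_{ox}$. Equation (2.1) gives $z_x=0$.

If $n=1$, it gives $z_x=\alpha(z_{xg})$ for $\alpha=(ox,g)$, so $z_x=\hat x^{-1}(z_1)$. Thus $A$ is $\tau$-central.

**Example 7.2 (cocycles do not suffice).** Let $F=\mathbb R$, $G=Q_8$ and $P=1$, and let $N=\{1,z\}$ be the centre. Let $Y$ be a point. Give $E=\mathbb C$ the trivial action and the grading with $\deg\sqrt{-1}=z$.

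Lemma 4.1 and Example 7.1 produce a 14-dimensional graded-central-simple algebra $B$ with $Z=\mathbb C$. We claim that $B$ is not of the form $L_{\mathfrak d'}(A')$ with $\tau'$ a cocycle and $A'$ central simple, whether or not $A'$ is $\tau'$-central.

Suppose it were. The graded embedding $E'\to Z$ forces $Y'$ to be a point, $K'=\mathbb R$, and $N'\subseteq N$.

In the associative algebra $D'$, the element $u'_z$ is central, because $z$ is a power of every nontrivial element of $Q_8$. For the usual generators $i,j$, the group commutator $q=[u'_i,u'_j]$ is a real multiple of $u'_z$. It satisfies $q^2=[(u'_i)^2,u'_j]=1$. Hence $(u'_z)^2>0$.

If $N'=N$, then $E'\cong\mathbb R\times\mathbb R$, which does not embed in $\mathbb C$.

If $N'=1$, apply the proof of Proposition 6.1(1) to the constant family $\sqrt{-1}\in Z_z$. Since $v_x=u'_z$ for all $x$, we obtain a nonzero element of $C(A')$ of degree $z$. This contradicts centrality.

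**Example 7.3 (a hypothesis is needed in Theorem A(2)).** Let a group $G$ with trivial centre act minimally on a Cantor set. Let $R$ be the algebra of locally constant $F$-valued functions. The skew group algebra $R\rtimes G$ is graded-simple, and $c\mapsto c_1(1)$ identifies $Z_1$ with $R$. Since $R$ has no primitive idempotents, $R\rtimes G$ is not discrete. By Proposition 4.2, it has no $\tau$-central loop model.

**Example 7.4 (finite-dimensional components do not suffice in Theorem B(2)).** Let $G=N\rtimes\langle t\rangle$ be the lamplighter group, where $N=\bigoplus_{\mathbb Z}\mathbb Z/2$. Take $Y$ a point, $K=F$ and $\tau=1$. Let $A$ have basis $a_{-1},a_0,a_1$, with $\deg a_k=t^kN$ and nonzero products
$$a_0a_0=a_0,\qquad a_1a_0=a_1,\qquad a_0a_{-1}=a_{-1},\qquad a_1a_{-1}=a_0.$$
This algebra is graded-simple.

Consider (6.1). For $n\notin N$, the equations $f_x(a_0)=f_x(a_0)a_0=a_0f_x(a_0)$ force $f_x(a_0)=0$ for all $x$, and then $f=0$. For $n=1$, commuting with right multiplications makes each $f_x$ a scalar. The remaining equation makes this scalar independent of $x$. So $A$ is $1$-central.

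Let $\mathfrak a\subset FN$ be generated by the augmentation ideal of $\bigoplus_{i\ge0}\mathbb Z/2$. With $t$ acting as the forward shift, $t\mathfrak at^{-1}\subsetneq\mathfrak a$. Since $a_{-1}A=0$, the space $\bigoplus_ka_k\otimes\mathfrak at^k$ is an ideal of $L_1(A)$. It does not come from an invariant ideal of $FN$, although every homogeneous component of $L_1(A)$ has dimension at most one.

## References

1. B. Allison, S. Berman, J. Faulkner, A. Pianzola, *Realization of graded-simple algebras as loop algebras*, Forum Math. 20 (2008), 395–432.
2. Y. Bahturin, M. Kochetov, *On nonassociative graded-simple algebras over the field of real numbers*, Contemp. Math. 728 (2019), 25–48; arXiv:1807.00057.
3. Y. Bahturin, S. Sehgal, M. Zaicev, *Finite dimensional graded simple algebras*, arXiv:math/0512202.
4. A. Davydov, *Centre of an algebra*, Adv. Math. 225 (2010).
5. A. Davydov, *Modular invariants for group-theoretical modular data. I*, J. Algebra 323 (2010); arXiv:0908.1044.
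6. A. Elduque, *Graded-simple algebras and cocycle twisted loop algebras*, Proc. Amer. Math. Soc. 147 (2019); arXiv:1807.01041.
7. P. Nystedt, J. Öinert, *Simple graded rings, non-associative crossed products and Cayley–Dickson doublings*, arXiv:1610.03844.
8. D. Pagon, D. Repovš, M. Zaicev, *Group gradings on finite dimensional Lie algebras*, arXiv:1602.05799.
9. C. Reutenauer, *Semisimplicity of the algebra associated to a biprefix code*, Semigroup Forum 23 (1981).
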